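\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\map}{Map}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\begin{center}\LARGE{Stable sections of diagrams and the\\ topological Tverberg problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.3cm}

\begin{quote}
\textsc{Abstract}. Let $N_r(d)$ be the least $N$ such that every continuous map from the $N$-simplex to $\R^d$ identifies $r$ points of pairwise disjoint faces. When $r$ is not a prime power, Blagojevi\'c, Frick and Ziegler conjectured that $N_r(d)=r(d+1)-1$ for $d>r$. We prove that $N_r(d)\geq r(d+1)-1-4r(\log_2d)^2$ for $d\geq 2$. This determines $N_r(d)$ up to a polylogarithmic term whenever $r+1$ is a prime power or $2r+1$ is a prime, which covers every such $r\leq 33$. The proof uses the obstruction theory of diagrams of spaces and the Blakers-Massey Theorem to replace a stable section of a diagram by logarithmically many local sections.
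\end{quote}

\section*{Introduction}

Equivariant obstruction theory is the main source of both positive and negative results on the multiple points of continuous maps. A map from the $N$-simplex $\Delta_N$ to $\R^d$ is an almost $r$-embedding if the images of $r$ pairwise disjoint faces never have a common point. The topological Tverberg problem asks for the least integer $N=N_r(d)$ for which no such map exists. When $r$ is a prime power the answer is $(r-1)(d+1)$, by \cite{BSS} and \cite{Oz}. For the other values of $r$ this formula fails in high dimensions. This follows by combining the work of \"Ozaydin \cite{Oz} and of Mabillard and Wagner \cite{MW} with a reduction due to Gromov \cite{Gromov} and to Blagojevi\'c, Frick and Ziegler (see \cite{Frick}, \cite{BFZ}).

The true size of $N_r(d)$ is the subject of \cite[\S5]{BFZ}, where it is conjectured that $N_r(d)=r(d+1)-1$ if $r$ is not a prime power and $d>r$. The best published lower bound for large $d$ is due to Avvakumov, Karasev and Skopenkov \cite[1.1]{AKS}:
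\[N_r(d)\geq r(d+1)-1-r\Big\lceil\frac{d+2}{r+1}\Big\rceil.\]
Its distance from the conjectured value is linear in $d$, so it leaves even the leading term of $N_r(d)$ undetermined. In the present paper we reduce this distance to the square of a logarithm. The following is proved in \S\ref{secbound}.

\begin{theorem*}
If $r$ is not a prime power and $d\geq 2$, then
\[N_r(d)\geq r(d+1)-1-4r(\log_2d)^2.\]
\end{theorem*}

The conjectured upper bound is known when $r+1$ is a prime power (\cite[5.1]{BFZ}) and when $2r+1$ is a prime (\cite[\S3]{FS}). In these cases the two bounds nearly meet.

\begin{cor*}
Suppose that $r$ is not a prime power, and that $r+1$ is a prime power or $2r+1$ is a prime. Then for $d\geq 2$
\[0\ \leq\ r(d+1)-1-N_r(d)\ \leq\ 4r(\log_2d)^2.\]
\end{cor*}

For example $N_6(d)=6d-O(\log^2d)$, where the bound of \cite{AKS} has slope $36/7$. The first $r$ which is not a prime power and to which the Corollary does not apply is $34$. We do not determine the exact value of $N_r(d)$, and we prove no new upper bound.

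We use a non-equivariant form (Proposition \ref{obstruction}) of a connectivity estimate from Dotto's study \cite{Dotto} of cubes indexed by the subsets of a finite $G$-set $J$. He isolates the fixed points diagram of such a cube, and he controls the rest by an obstruction theory for natural transformations which trades connectivity against dimension. Fixed points also play a role here, when $J$ is a fiber of a generic map and $G$ is its symmetric group. The poset of non-empty subsets of $J$ realizes the simplex of probability measures on $J$, and a transitive group fixes only the uniform measure. We show that if the problem can be solved at these fixed points, then it can be solved everywhere at a small cost. The hypothesis at the fixed points is what we call ``equivariant splittings'' (Definition \ref{defsplit}). The next result is proved in \S\ref{seclift}.

\begin{theorem*}[Lifting Theorem]
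Let $K$ be a compact metric space and let $B\subset K^r$ be a closed set of tuples with distinct entries. Let $f\colon K\to\R^m$ be a map with equivariant splittings, whose fibers have fewer than $2^qr$ points. If $m+4\ell q<2^{\ell-1}$, there is a map $g\colon K\to\R^{4\ell q}$ such that $(f,g)$ is not constant on any tuple of $B$.
\end{theorem*}

Removing multiple points by adding coordinates is a classical idea, see e.g.\ \cite{Melikhov} for double points. What is new here is that one block of $4\ell$ coordinates halves the multiplicity, however large it is. No Whitney trick is involved, and we apply the theorem in codimension two, far outside the metastable range used in \cite{AKS}. Over each point of the target the new coordinates are found by Brouwer's Theorem. Fixed points cannot in general be chosen continuously, and we overcome this with the following result of \S\ref{secfix}.

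\begin{theorem*}[Selection Theorem]
Let $Y$ be a compact polyhedron of dimension less than $2^{\ell-1}$, let $E$ be a Euclidean space, and let $\theta\colon Y\times E\to E$ be a bounded map. For every open neighborhood $U$ of the set $\{(y,v)\mid\theta(y,v)=v\}$, one can cover $Y$ by $\ell$ open sets over which the projection $U\to Y$ has a section.
\end{theorem*}

A direct covering argument would use $\dim Y+1$ open sets. The logarithm comes from the Freudenthal range: every additional open set doubles the dimension of the skeleton of $Y$ over which the problem is solved. The ingredients of this argument are Dold's fixed point transfer \cite{Doldtr}, Schwarz's description of the genus by joins \cite{Schwarz}, and the stable obstruction to sections in the form given by Klein and Williams \cite{KW}. Since $U\to Y$ is not a fibration, we use them in the setting of diagrams.

\tableofcontents

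\section{Preliminaries on diagrams of spaces}

\subsection{Sections of diagrams}

All maps are continuous, and $r\geq 2$. A map is $c$-connected if it induces, at every basepoint, a bijection on $\pi_i$ for $i<c$ and a surjection on $\pi_c$. Let $Y$ be a finite simplicial complex, with skeleta $Y^{(j)}$.

\begin{defn}
A $Y$-diagram is a functor $X$ from the poset of closed simplices of $Y$ to spaces. A section of $X$ over a subcomplex $Y'$ is a family of maps $s_\tau\colon\tau\to X_\tau$, for the simplices $\tau$ of $Y'$, which is natural with respect to the inclusions of faces.
\end{defn}

The simplex $\tau$ is the classifying space of the poset of its faces. Hence the sections over $Y$ are the points of the Bousfield-Kan homotopy limit of $X$. The following is a relative form, for the trivial group, of the connectivity estimate of \cite[\S A.1]{Dotto}. We prove it in the Appendix.

\begin{prop}\label{obstruction}
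Let $\alpha\colon X\to X'$ be a morphism of $Y$-diagrams such that every $\alpha_\tau$ is $c$-connected. If $X'$ has a section over $Y$, then $X$ has a section over $Y^{(c)}$.
\end{prop}

\subsection{Stable sections and the Freudenthal range}

Let $SA$ be the unreduced suspension of a non-empty space $A$. We write its points as $[a,t]$ and its poles as $0=[a,0]$ and $1=[a,1]$, and we take $0$ as the basepoint. Let $E$ be a Euclidean space with one-point compactification $S^E$. We define $Q_EA$ to be the space of paths in $\map_\ast(S^E,SA\wedge S^E)$ from the constant map to the map $v\mapsto 1\wedge v$. This is a functor of $A$. There is a natural map $\eta\colon A\to Q_EA$, which sends $a$ to the path whose value at time $t$ is $v\mapsto[a,t]\wedge v$.

\begin{lemma}\label{freud}
If $A$ is a $j$-connected finite complex, with $j\geq0$, then $\eta$ is $(2j+1)$-connected.
\end{lemma}

\begin{proof}
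The suspension $SA$ is the homotopy pushout of two $(j+1)$-connected maps $A\to CA$. By the Blakers-Massey Theorem, the map from $A$ to the space of paths in $SA$ from $0$ to $1$ is $(2j+1)$-connected. Since $SA$ is $(j+1)$-connected, the map $SA\to\map_\ast(S^E,SA\wedge S^E)$ is $(2j+3)$-connected by the Freudenthal Theorem. It therefore induces a $(2j+2)$-connected map on path spaces. The composite of these two maps is $\eta$.
\end{proof}

\begin{defn}
A stable section of a $Y$-diagram $X$ is a section over $Y$ of the diagram $Q_EX$, for some Euclidean space $E$.
\end{defn}

We write $X^{\ast\ell}$ for the objectwise join of $\ell$ copies of $X$.

\begin{theorem}\label{doubling}
Let $X$ be a $Y$-diagram of non-empty finite complexes which has a stable section. If $\dim Y<2^{\ell-1}$, then $X^{\ast\ell}$ has a section over $Y$.
\end{theorem}

\begin{proof}
We show by induction on $i\geq1$ that $X^{\ast i}$ has a section over $Y^{(j)}$, where $j=2^{i-1}-1$. For $i=1$ this holds because the spaces $X_\tau$ are non-empty.

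Given a section of $X^{\ast i}$ over $Y^{(j)}$, consider the $Y$-diagram
\[Z_\tau=\tau^{(j)}\ast X_\tau.\]
The skeleton $\tau^{(j)}$ is $(j-1)$-connected and $X_\tau$ is non-empty, so $Z_\tau$ is $j$-connected. The inclusion $X\to Z$ carries the stable section of $X$ to a section of $Q_EZ$. By \ref{freud} and \ref{obstruction}, the diagram $Z$ has a section over $Y^{(2j+1)}$.

The given section of $X^{\ast i}$ defines natural maps $\tau^{(j)}\to X_\tau^{\ast i}$ for all the simplices $\tau$ of $Y$. Their joins with the identity of $X_\tau$ form a morphism $Z\to X^{\ast(i+1)}$. Thus $X^{\ast(i+1)}$ has a section over $Y^{(2j+1)}$, and $2j+1=2^i-1$.
\end{proof}

\begin{rem}
In the equivariant suspension theorem of \cite[\S2.2]{Dotto} the Freudenthal range is cut off by a second term, which does not double. We deal with the symmetric groups separately, in \S\ref{secmeasures}, before applying \ref{doubling}.
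\end{rem}

\subsection{Fixed points in families}\label{secfix}

The following implies the Selection Theorem of the Introduction.

\begin{theorem}\label{selection}
Let $Y$ be a compact polyhedron with $\dim Y<2^{\ell-1}$, let $\theta\colon Y\times E\to E$ be a bounded map, and let $U\subset Y\times E$ be an open set which contains every $(y,v)$ with $\theta(y,v)=v$. There are a partition of unity $\lambda_1,\dots,\lambda_\ell$ on $Y$ and bounded maps $v_i\colon\{\lambda_i>0\}\to E$ whose graphs lie in $U$.
\end{theorem}

\begin{proof}
Let $\psi(y,v)=v-\theta(y,v)$. The sets $C_\epsilon=\{|\psi|\leq\epsilon\}$ are compact and their intersection lies in $U$. We fix $\epsilon>0$ such that $C_\epsilon\subset U$.

Choose triangulations of $Y$ and $E$ of small mesh. For a simplex $\tau$ of $Y$, let $X_\tau$ be the union of the closed simplices of $E$ which meet the projection of $C_\epsilon\cap(\tau\times E)$. This is a finite complex, it is non-empty by Brouwer's Theorem, and it increases with $\tau$. As $C_\epsilon$ has positive distance from the complement of $U$, we can take the meshes so small that $\tau\times X_\tau\subset U$ for every $\tau$.

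We construct a stable section of $X$. Let $c_0\colon S^E\to S^E$ be the map that stretches the open $\epsilon$-ball radially onto $E$ and collapses its complement, and let $c_t$ be a based homotopy from $c_0$ to the identity $c_1$. For $y\in\tau$ and $t\in[0,1]$, define a based map $S^E\to SX_\tau\wedge S^E$ by
\[v\longmapsto\begin{cases}[v,t]\wedge c_0(\psi(y,v))&\text{if }|\psi(y,v)|\leq\epsilon,\\ \ast&\text{otherwise.}\end{cases}\]
In the first case $v$ belongs to $X_\tau$, and the value is the basepoint when $|\psi(y,v)|=\epsilon$. We obtain a path from the constant map to $v\mapsto1\wedge c_0(\psi(y,v))$. We follow it by the path
\[v\longmapsto 1\wedge c_t\big(v-(1-t)\theta(y,v)\big),\]
which is continuous at $v=\infty$ because $\theta$ is bounded, and which ends at $v\mapsto1\wedge v$. The concatenation is a point of $Q_EX_\tau$ depending continuously on $y$. The formulas do not involve $\tau$, so they define a section of $Q_EX$.

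By \ref{doubling} the diagram $X^{\ast\ell}$ has a section. Its components glue to a map $y\mapsto\sum_i\lambda_i(y)v_i(y)$ from $Y$ to the $\ell$-fold join of the compact space $\bigcup_\tau X_\tau$. If $y\in\tau$ and $\lambda_i(y)>0$, then $v_i(y)\in X_\tau$, and hence $(y,v_i(y))\in U$.
\end{proof}

\section{The Lifting Theorem}\label{seclift}

\subsection{Critical sets and equivariant splittings}

In this section $K$ is a compact metric space, $B\subset K^r$ is a closed set of tuples with pairwise distinct entries, and $f\colon K\to\R^m$ is a map whose fibers have at most $n$ points, for some integer $n$.

We say that a map splits a subset of $K$ if it is not constant on it. A finite subset $J$ of $K$ is critical if $f$ is constant on $J$ and $J^r$ meets $B$. It is $\delta$-separated if its distinct points have distance at least $\delta$. For $\delta>0$, let $T_j(\delta)\subset K^j$ be the space of orderings of the $\delta$-separated critical sets with $j$ elements. This is a closed subspace on which the symmetric group $\Sigma_j$ acts freely. The sets themselves form the compact space $\C_j(\delta)=T_j(\delta)/\Sigma_j$.

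\begin{defn}\label{defsplit}
The map $f$ has equivariant splittings if for every $j\geq r$ and every $\delta>0$ there is a $\Sigma_j$-equivariant map
\[\phi=(\phi_1,\dots,\phi_j)\colon T_j(\delta)\longrightarrow(\R^2)^j\]
whose $j$ components are never all equal.
\end{defn}

No compatibility is required between these maps for different values of $j$.

\begin{theorem}\label{lifting}
Suppose that $f$ has equivariant splittings. If $q\geq0$ and $\ell\geq1$ are integers with $n<2^qr$ and $m+4\ell q<2^{\ell-1}$, there is a map $g\colon K\to\R^{4\ell q}$ such that $(f,g)$ is not constant on any tuple of $B$.
\end{theorem}

The theorem follows from the next proposition, which is proved in \S\ref{sechalving}. It is important that $\delta'$ does not depend on $F$.

\begin{prop}\label{halving}
Suppose that $f$ has equivariant splittings. For every $a\geq r$ and $\delta>0$ there is $\delta'>0$ with the following property. Let $F\colon K\to\R^D$ be a map whose first $m$ coordinates are $f$, and which splits every set of $\C_{2a}(\delta')$. If $D<2^{\ell-1}$, there is a map $g\colon K\to\R^{4\ell}$ such that $(F,g)$ splits every set of $\C_a(\delta)$.
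\end{prop}

\begin{proof}[Proof of \ref{lifting}]
Since $B$ is compact, its tuples are $\delta_0$-separated for some $\delta_0>0$. Define $\delta_{i+1}$ inductively as the number provided by \ref{halving} for $a=2^ir$ and $\delta=\delta_i$.

We construct maps $F_i\colon K\to\R^{m+4\ell(q-i)}$ which split every set of $\C_{2^ir}(\delta_i)$, by descending induction on $i$. We can take $F_q=f$, because no critical set has $2^qr$ elements. The map $F_i$ is obtained from $F_{i+1}$ by \ref{halving}. The entries of a tuple of $B$ are either split by $f$ or they form a set of $\C_r(\delta_0)$. In both cases they are split by $F_0$.
\end{proof}

\subsection{Measures and the fixed points of cubes}\label{secmeasures}

We assume from now on that $f$ has equivariant splittings, and we fix $a\geq r$ and $\delta>0$. Let $\Prob(K)$ be the space of probability measures on $K$ with the weak topology. It is affinely homeomorphic to a compact convex subset of a Hilbert space. We write $u_J$ for the uniform measure on a finite set $J$, and we give spaces of maps $C(K,\R^k)$ the supremum norm.

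Let $M\subset\Prob(K)$ be the set of convex combinations of measures $u_{J_1},\dots,u_{J_p}$, where
\[J_1,\dots,J_p\in\C_a(\delta)\qquad\text{and}\qquad|J_1\cup\dots\cup J_p|<2a.\]
Any two of these sets intersect, so the support of a measure of $M$ is critical. We can always take $p=2^{2a}$, by allowing repetitions, and the condition on the union is closed. Therefore $M$ is compact.

The support of a measure is split by its own weights unless the measure is uniform, that is, unless it is the fixed point of the simplex spanned by its support. The next lemma makes this observation continuous.

\begin{lemma}\label{gamma}
There are a finite dimensional subspace $E\subset C(K,\R^4)$ and a map $\Gamma\colon\Prob(K)\to E$ such that $\Gamma(\mu)$ splits $\supp\mu$ for every $\mu\in M$.
\end{lemma}

\begin{proof}
Let $\kappa(x,z)=\max\{0,\delta/2-\dist(x,z)\}$. We define maps $h_1,h_2\colon\Prob(K)\to C(K,\R)$ by
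\[h_1(\mu)(x)=\int\dist(x,z)\,\kappa(x,z)\,d\mu(z),\qquad h_2(\mu)(x)=\int\kappa(x,z)\,d\mu(z).\]
Let $\mu\in M$ have support $S$, and suppose that neither $h_1(\mu)$ nor $h_2(\mu)$ splits $S$. The set $S$ contains some $J\in\C_a(\delta)$, and $S\setminus J$ has fewer than $a$ elements. The $a$ open balls of radius $\delta/2$ around the points of $J$ are disjoint, so one of them contains no point of $S$ other than its center. The function $h_1(\mu)$ vanishes at this center, and hence on all of $S$. This means that $S$ is $\delta/2$-separated. It follows that $h_2(\mu)(x)=\frac{\delta}{2}\mu(\{x\})$ for $x\in S$, so $\mu$ is uniform. We conclude that $\mu$ belongs to
\[M_0=\bigcup_{a\leq j<2a}\{u_S\mid S\in\C_j(\delta/2)\}.\]

The terms of this union are disjoint compact sets, homeomorphic to the spaces $\C_j(\delta/2)$. We define $h_3\colon M_0\to C(K,\R^2)$ on the $j$-th term by
\[h_3(u_S)(x)=\sum_{i=1}^j\kappa(x,x_i)\,\phi_i(x_1,\dots,x_j),\qquad S=\{x_1,\dots,x_j\},\]
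where $\phi$ is an equivariant splitting on $T_j(\delta/2)$. By equivariance the formula does not depend on the ordering of $S$. Its value at $x_i$ is $\frac{\delta}{2}\phi_i(x_1,\dots,x_j)$, so $h_3(u_S)$ splits $S$. By Dugundji's Theorem \cite{Dugundji}, a map from a closed subset of a metric space to a normed space extends to the whole space. We extend $h_3$ to $\Prob(K)$, and we set $h=(h_1,h_2,h_3)$. Then $h(\mu)$ splits $\supp\mu$ for every $\mu\in M$.

The continuous function
\[\mu\longmapsto\iint|h(\mu)(x)-h(\mu)(z)|\,d\mu(x)\,d\mu(z)\]
is thus positive on $M$, and it is bounded below there by some $c>0$. Using a fine partition of unity $\rho_i$ on $\Prob(K)$, approximate $h$ within $c/3$ by a finite sum $\Gamma(\mu)=\sum_i\rho_i(\mu)h(\mu_i)$. The corresponding integral for $\Gamma$ is still positive on $M$. We let $E$ be the span of the functions $h(\mu_i)$.
\end{proof}

We will only have control over well separated points, so we need an approximate version of this property.

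\begin{lemma}\label{robust}
There is $\delta'>0$ with the following property. Suppose that $J_1,\dots,J_p\in\C_a(\delta)$ lie in one fiber of $f$, and that their union contains no set of $\C_{2a}(\delta')$. Then for every convex combination $\mu$ of $u_{J_1},\dots,u_{J_p}$, the function $\Gamma(\mu)$ splits one of the sets $J_i$.
\end{lemma}

\begin{proof}
Otherwise there is a counterexample $J^\nu_1,\dots,J^\nu_p,\mu^\nu$ for $\delta'=1/\nu$, for every integer $\nu\geq1$. A fiber of $f$ has at most $2^n$ subsets, so we can assume that $p=2^n$ for all $\nu$. After passing to a subsequence, the sets $J_i^\nu$ converge to sets $J_i\in\C_a(\delta)$, and $\mu^\nu$ converges to a convex combination $\mu$ of the measures $u_{J_i}$. By continuity, $\Gamma(\mu)$ is constant on each $J_i$.

Suppose that $S=\bigcup_iJ_i$ has at least $2a$ elements. Choose $a$ points of $S\setminus J_1$, and approximate them by points of $\bigcup_iJ_i^\nu$. For large $\nu$ these approximations form, together with $J_1^\nu$, a critical set with $2a$ elements whose mutual distances stay bounded away from zero. This set eventually belongs to $\C_{2a}(1/\nu)$, which was excluded.

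Hence $|S|<2a$, and $\mu$ belongs to $M$. The sets $J_i$ intersect pairwise, so $\Gamma(\mu)$ is constant on $S$. Since $S$ contains $\supp\mu$, this contradicts \ref{gamma}.
\end{proof}

\subsection{Halving the multiplicity}\label{sechalving}

We use Cellina's approximate selection theorem \cite{Cellina}, in the following form. Let $A$ be a compact metric space and $P$ a compact convex subset of a normed space. If $\Pi\subset A\times P$ is closed and its fibers over $A$ are non-empty and convex, then every neighborhood of $\Pi$ contains the graph of a map $A\to P$. The set $\Pi$ below is a variant of Vassiliev's resolution of a discriminant \cite{Vassiliev}.

\begin{proof}[Proof of \ref{halving}]
Let $E$, $\Gamma$ and $\delta'$ be given by \ref{gamma} and \ref{robust}. Choose an inner product on $E$, and a closed ball $E_0\subset E$ which contains the image of $\Gamma$. Let $Y\subset\R^D$ be a simplex containing $F(K)$. For $(y,v)\in Y\times E$, define
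\[\C(y,v)=\{J\in\C_a(\delta)\mid F(J)=\{y\}\text{ and $v$ is constant on }J\}.\]
Let $U$ be the set of pairs for which $\C(y,v)$ is empty. It is open because $\C_a(\delta)$ is compact, and it is invariant under multiplication of $v$ by positive numbers. We construct a map $\theta$ whose fixed points lie in $U$.

Let $A=(Y\times E_0)\setminus U$. Let $\Pi\subset A\times\Prob(K)$ consist of the triples $(y,v,\mu)$ such that $\mu$ is a convex combination of measures $u_J$ with $J\in\C(y,v)$. The fibers of $\Pi$ over $A$ are non-empty and convex. The sets of $\C(y,v)$ lie in one fiber of $f$, so there are at most $p=2^n$ of them. Thus $\Pi$ is the image of a closed subset of $A\times\C_a(\delta)^p\times\Delta_{p-1}$, and it is compact.

Let $(y,v,\mu)$ be a point of $\Pi$. The map $F$ is constant on the union of the sets of $\C(y,v)$. By hypothesis this union therefore contains no set of $\C_{2a}(\delta')$. By \ref{robust} the function $\Gamma(\mu)$ splits a set of $\C(y,v)$, whereas $v$ splits none of them. This shows that $\Pi$ lies in the open set
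\[\{(y,v,\mu)\mid\Gamma(\mu)\neq v\}.\]
Cellina's Theorem provides a map $\mu\colon A\to\Prob(K)$ such that $\Gamma(\mu(y,v))\neq v$ for all $(y,v)\in A$. By Tietze's Theorem, $\Gamma\circ\mu$ extends to a map $\theta\colon Y\times E\to E_0$. If $\theta(y,v)=v$, then $(y,v)$ lies in $Y\times E_0$ but not in $A$, so it lies in $U$.

We can now apply \ref{selection}. Since the maps $v_i$ are bounded, the products $s_i=\lambda_iv_i$ extend by zero to maps $s_i\colon Y\to E$. For every $y$ there is an index $i$ with $(y,s_i(y))\in U$. Recalling that $E$ consists of maps $K\to\R^4$, we define
\[g(x)=\big(s_1(F(x))(x),\dots,s_\ell(F(x))(x)\big)\in\R^{4\ell}.\]
Suppose that $J\in\C_a(\delta)$ is not split by $F$, say $F(J)=\{y\}$. Choose $i$ such that $\C(y,s_i(y))$ is empty. Then $s_i(y)$ splits $J$, and it agrees on $J$ with the $i$-th component of $g$.
\end{proof}

\section{The topological Tverberg problem}

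\subsection{Equivariant splittings for the skeleta of a simplex}

Let $m\geq2$, let $N=rm-2$, and let $K$ be the $(m-2)$-skeleton of $\Delta_N$. For a point $x$ of $\Delta_N$ we write $x(w)$ for its barycentric coordinate at the vertex $w$, and $\sigma(x)$ for the smallest face containing it. Let $B\subset K^r$ be the set of tuples whose faces $\sigma(x_1),\dots,\sigma(x_r)$ are pairwise disjoint. It is a finite union of products of closed faces.

\begin{lemma}\label{generic}
There is a map $f\colon K\to\R^m$ such that any $j\geq2$ distinct points $x_1,\dots,x_j$ of a fiber satisfy
\begin{equation}\label{count}
\sum_{i=1}^j\dim\sigma(x_i)\geq(j-1)m.
\end{equation}
The fibers of $f$ have at most $m/2$ points.
\end{lemma}

\begin{proof}
Let $V$ be the vector space of polynomial maps $\R^{N+1}\to\R^m$ of degree less than $m$. Its elements take arbitrary values at any $j\leq m$ distinct points. Fix $2\leq j\leq m$ and faces $\sigma_1,\dots,\sigma_j$ of $K$. Consider the tuples $(x_1,\dots,x_j,f)$ where the $x_i$ are distinct, $\sigma(x_i)=\sigma_i$, and $f\in V$ takes the same value at all the $x_i$. They form a smooth manifold of dimension
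\[\sum_i\dim\sigma_i+\dim V-(j-1)m.\]
If (\ref{count}) fails, its projection to $V$ has measure zero. We choose $f$ outside of these finitely many null sets.

The inequality (\ref{count}) implies $j(m-2)\geq(j-1)m$, that is $j\leq m/2$. In particular no fiber of $f$ contains $m$ distinct points. The values $j>m$ therefore do not occur, and both statements follow.
\end{proof}

We need the following theorem of Avvakumov, Karasev and Skopenkov \cite[2.2]{AKS}. If $j$ is not a prime power, every finite complex with a free piecewise linear action of $\Sigma_j$ admits an equivariant map to the complement of the diagonal $\{(z,\dots,z)\}$ in $(\R^2)^j$.

\begin{prop}\label{splittings}
If $r$ is not a prime power, the map $f$ of \ref{generic} has equivariant splittings.
\end{prop}

\begin{proof}
Suppose first that $r$ divides $j$. Then $j$ is not a prime power. Subdivide $K$ with mesh less than $\delta/2$. The space $T_j(\delta)$ lies in the union of the products of $j$ pairwise disjoint simplices of the subdivision. This union is a finite complex with a free $\Sigma_j$-action, and the theorem above provides $\phi$.

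Now suppose that $r$ does not divide $j$, and let $s=\lceil j/r\rceil$. Then
\[(s-1)r\leq j-1\qquad\text{and}\qquad j<sr.\]
Let $x=(x_1,\dots,x_j)$ be a point of $T_j(\delta)$. Some vertex of $\Delta_N$ belongs to $\sigma(x_i)$ for at least $s$ values of $i$. Indeed, otherwise
\[\sum_i\big(\dim\sigma(x_i)+1\big)\leq(s-1)(N+1)\leq(s-1)rm\leq(j-1)m,\]
which contradicts (\ref{count}). For the subsets $I\subset\{1,\dots,j\}$ with $s$ elements, define
\[\omega_I(x)=\sum_{w}\prod_{i\in I}x_i(w),\qquad\phi_i(x)=\sum_{I\ni i}\omega_I(x),\qquad\omega(x)=\sum_I\omega_I(x),\]
where $w$ runs through the vertices of $\Delta_N$. The number $\omega_I(x)$ is non-negative, and it is positive exactly when the faces $\sigma(x_i)$ with $i\in I$ have a common vertex. Thus $\omega(x)>0$. The map $\phi\colon T_j(\delta)\to\R^j\subset(\R^2)^j$ is equivariant, and $\sum_i\phi_i(x)=s\omega(x)$.

Since the entries of $x$ form a critical set, there is a set $R$ of $r$ indices whose faces are pairwise disjoint. Every $I$ with $\omega_I(x)>0$ meets $R$ at most once, and so
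\[\sum_{i\in R}\phi_i(x)\leq\omega(x).\]
If all the $\phi_i(x)$ were equal, the left-hand side would be $rs\omega(x)/j$, which is larger than $\omega(x)$.
\end{proof}

\begin{rem}
A similar double count is used in the opposite direction by Frick and Sober\'on \cite[\S4]{FS}, to discard an auxiliary vertex from a configuration indexed by $\Z/p$.
\end{rem}

\subsection{The bounds on $N_r(d)$}\label{secbound}

\begin{theorem}\label{main}
If $r$ is not a prime power and $d\geq2$, then
\[N_r(d)\geq r(d+1)-1-4r(\log_2d)^2.\]
\end{theorem}

\begin{proof}
Let $L=\log_2d$. The statement is trivial unless $d+1>4L^2$, which we now assume. In particular $d\geq4$. Set
\[b=\lfloor L\rfloor,\qquad\ell=b+2,\qquad q=b-2,\qquad m=d-1-4\ell q=d+15-4b^2.\]
Then $q\geq0$ and $2\leq m<d$. Let $K\subset\Delta_{rm-2}$ and $f\colon K\to\R^m$ be as in \ref{generic}. Since $r\geq6$, we have
\[m/2<2^b\leq2^qr\qquad\text{and}\qquad m+4\ell q=d-1<2^{\ell-1}.\]
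By \ref{splittings} and \ref{lifting}, there is a map $F\colon K\to\R^{d-1}$ which is not constant on any tuple of $B$.

We finish with the constraint argument of \cite{Gromov} and \cite{BFZ}. Extend $F$ to $\Delta_{rm-2}$, and consider the map
\[\big(F,\dist(-,K)\big)\colon\Delta_{rm-2}\longrightarrow\R^d.\]
Suppose that it identifies points $x_1,\dots,x_r$ of pairwise disjoint faces. There are $rm-1$ vertices in total, so one of these faces has at most $m-1$ vertices and lies in $K$. The last coordinate then forces all the $x_i$ to lie in $K$. They form a tuple of $B$ on which $F$ is constant, which is impossible. The map is therefore an almost $r$-embedding, as are its restrictions to faces. Hence
\[N_r(d)\geq rm-1\geq r(d+1-4L^2)-1.\qedhere\]
\end{proof}

\begin{cor}\label{twosided}
Suppose that $r$ is not a prime power, and that $r+1$ is a prime power or $2r+1$ is a prime. Then for $d\geq2$
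\[r(d+1)-1-4r(\log_2d)^2\ \leq\ N_r(d)\ \leq\ r(d+1)-1.\]
\end{cor}

\begin{rem}
The upper bound was announced for all $r$ in \cite{FS}, whose authors have since reported a gap in the proof. Their argument for the case where $2r+1$ is a prime, which rests on \cite{VZ}, does not use the faulty step. We include a version of it.
\end{rem}

\begin{proof}[Proof of \ref{twosided}]
The lower bound is \ref{main}. Let $N=r(d+1)-1$, and extend a given map $F\colon\Delta_N\to\R^d$ to the simplex $\Delta_{N+1}$ with one more vertex.

If $r+1$ is a prime power, then $N_{r+1}(d)=N+1$. Thus $F$ identifies points of $r+1$ pairwise disjoint faces, and at least $r$ of these faces lie in $\Delta_N$.

Now suppose that $p=2r+1$ is a prime. Consider the non-negative matrices with total sum $1$, with rows indexed by the vertices of $\Delta_{N+1}$ and columns indexed by $\Z/p$, in which every row is supported on two consecutive columns. They form a join of $N+2$ polygons, which is a free $\Z/p$-sphere of dimension $(p-1)(d+1)+1$. Write the $i$-th column as $\lambda_ix_i$ with $x_i\in\Delta_{N+1}$, and send the matrix to
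\[\big(\lambda_i,\lambda_iF(x_i)\big)_{i\in\Z/p}\in(\R^{d+1})^p.\]
The complement of the diagonal retracts equivariantly to a free sphere of dimension $(p-1)(d+1)-1$. There is no equivariant map from a free $\Z/p$-sphere to one of lower dimension (\cite{Dold}), so our map meets the diagonal. At such a matrix all the $\lambda_i$ equal $1/p$, and the points $x_i$ have the same image under $F$.

Discard two consecutive columns which contain the support of the row of the additional vertex. Among the remaining $2r-1$ columns keep every other one, starting from the first. The resulting $r$ points lie in pairwise disjoint faces of $\Delta_N$.
\end{proof}

\appendix
\section{Appendix}
\subsection{Lifting sections of diagrams}

A $c$-connected map $\alpha\colon A\to A'$ has the following homotopy extension and lifting property (see e.g.\ \cite[\S10.3]{May}). Let $\tau$ be a simplex of dimension at most $c$. Given maps $s'\colon\tau\to A'$ and $s\colon\partial\tau\to A$, and a homotopy $H$ from $\alpha s$ to $s'|_{\partial\tau}$, one can extend $s$ to $\tau$ and $H$ to a homotopy from $\alpha s$ to $s'$.

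\begin{proof}[Proof of \ref{obstruction}]
Let $s'$ be a section of $X'$. For the simplices $\tau$ of dimension at most $c$ we construct maps $s_\tau\colon\tau\to X_\tau$, and homotopies $H_\tau\colon\tau\times[0,1]\to X'_\tau$ from $\alpha_\tau s_\tau$ to $s'_\tau$, both natural in $\tau$. We proceed by induction on the dimension of $\tau$.

Suppose that the maps and the homotopies are defined on the proper faces of $\tau$. After composing them with the structure maps of $X$ and $X'$, they glue by naturality to a map $\partial\tau\to X_\tau$ and to a homotopy from its image under $\alpha_\tau$ to $s'_\tau|_{\partial\tau}$. Since $\alpha_\tau$ is $c$-connected, both extend over $\tau$. The extensions restrict to the given data on every face, which is the required naturality. The maps $s_\tau$ form a section of $X$ over $Y^{(c)}$.
\end{proof}

\end{document}
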